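\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cond}[prop]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{Open-end change-point monitoring with a guaranteed level and optimal delay under arbitrary serial correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Open-end monitoring procedures for time series are calibrated through limit theorems, so that their level holds only asymptotically, and for one weakly dependent series at a time. We study a procedure that issues an alarm when a CUSUM-type contrast exceeds an explicit multiple of its own earlier record. Its probability of ever raising a false alarm is at most $\alpha$, for every size of the learning sample, and uniformly over nonparametric classes of processes on which no mixing condition is imposed. The classes contain all stationary log-concave processes, as well as linear processes with arbitrary coefficients and smooth multimodal innovations. The proof rests on a new inequality showing that such processes rarely break their records by much. For the log-concave class and a neighborhood of it, the guarantee costs nothing to first order: the detection delay matches lower bounds, constants included, that apply to procedures knowing the law of the noise. This is shown for non-Gaussian linear processes and for Gaussian processes with short or long memory. Extensions to multivariate observations and to heavy-tailed series are also given.
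\end{abstract}

\section{Introduction}

A monitoring procedure receives observations $X_1,X_2,\dots$ one at a time and has to decide, after each of them, whether the mechanism producing them has changed. In the testing formulation of \cite{CSW96}, the first $m$ observations form a \emph{learning sample}, the procedure is a stopping time $\tau>m$, and the null hypothesis is
\begin{equation}\label{eq:H0}
H_0:\ \text{the sequence $(X_i)_{i\ge1}$ is stationary.}
\end{equation}
The procedure is \emph{open-end} if it may run forever. It has level $\alpha\in(0,1)$ if, under $H_0$,
\begin{equation}\label{eq:level}
\Pr(\tau<\infty)\le\alpha .
\end{equation}
Subject to this, the delay $\tau-k^\star$ after a change at time $k^\star$ should be as short as possible.

Our point of departure is the work of \cite{HK21}. Building on \cite{GKD21}, they recompute the retrospective CUSUM statistic after each new observation and so gain power against late changes. Later contributions have shortened the delay \citep{KD25,BHT26}, down to the optimal logarithmic order \citep{BK25}. In this literature,~\eqref{eq:level} is obtained only in the limit $m\to\infty$, for a fixed weakly dependent series. The threshold comes from a limiting distribution and usually involves an estimate of the long-run variance. The resulting error can be large. For a Gaussian AR(1) series with coefficient $0.7$ and $m=100$, \cite{HK21} report false alarm rates between $12.6\%$ and $18.4\%$ at the nominal level $5\%$, and \cite{GKD21} raise the same difficulty in their conclusion. Self-normalization \citep{CNY21} removes the variance estimator but remains asymptotic. Long memory is worse still, since CUSUM tests mistake it for a change \citep{BHKS06}.

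Procedures that satisfy~\eqref{eq:level} as it stands are available for independent observations \citep{YMWR23,BR26} and for specified models such as Markov chains \citep{SR26}. Unrestricted autocorrelation is known to be troublesome even for a single test on a Gaussian sample. Standard robust tests then often have size one \citep{PP16}, and valid critical values, when they exist, are found numerically \citep{PP18}.

Two questions therefore arise. Can~\eqref{eq:level} be guaranteed when nothing is known about the autocorrelation and the observations are not Gaussian? And how much delay does such a guarantee cost? The aim of this work is to answer both. Some assumption is unavoidable (Proposition~\ref{prop:impossible}), but it need not concern the strength of the dependence. A condition on the \emph{shape} of the finite-dimensional laws, satisfied by all log-concave laws, is enough. Under it, we prove that a stationary sequence rarely exceeds its past maximum by more than a small factor (Theorem~\ref{thm:record}). A detector can thus be compared with its own record, and this gives~\eqref{eq:level} for every $m\ge1$ (Theorem~\ref{thm:level}). The factor tends to one in the log-concave case, so that the same procedure attains the optimal delay with its exact constant (Theorems~\ref{thm:linear} and~\ref{thm:gauss}). We know of no earlier open-end procedure with either a guaranteed level over such classes or a sharp optimal delay under long memory of unknown order.

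The procedure is defined in Section~\ref{sec:det}. Its level is studied in Section~\ref{sec:level} and its delay in Section~\ref{sec:delay}. Section~\ref{sec:ext} gives two extensions, and the last section discusses the limits of the results. The proofs are in the appendices.

\section{Record thresholds for monitoring changes in the mean}\label{sec:det}

We are mainly interested in alternatives under which the mean of the observations changes after some time $k^\star\ge m$. Write $\bar X_{j:k}$ for the average of $X_j,\dots,X_k$. The retrospective CUSUM statistic is built from the differences $\bar X_{j+1:k}-\bar X_{1:j}$. We compute such differences on windows of fixed length, so that the same statistic can also be evaluated at earlier times.

A \emph{contrast} is a nonzero vector $c=(c_1,\dots,c_q)\in\Z^q$ whose entries sum to zero. For a contrast $c$ and a block length $h\in\{1,2,4,\dots\}$, let $p=qh$ and define the detector
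\begin{equation}\label{eq:D}
D_{c,h}(k)=\Big|\sum_{u=1}^q c_u\sum_{i=k-uh+1}^{k-(u-1)h}X_i\Big|,\qquad k\ge p .
\end{equation}
When $c$ takes one value on its first entries and another on the rest, $D_{c,h}(k)$ is proportional to the absolute difference of two consecutive sample means. Other contrasts are needed for optimality under long memory.

The threshold depends on a parameter $\Lambda\ge0$, which will measure how far the law of the data may be from log-concave. Let
\[
C_\Lambda=4\log(8+8\Lambda)\qquad\text{and}\qquad \nu(\theta)=\frac{\theta^2}{\theta+\Lambda(\theta-1)},\quad\theta\ge1 .
\]
Given an integer $n\ge1$ and $a\in(0,1)$, let $L$ be the unique solution in $(2,\infty)$ of $C_\Lambda L^2e^{-L}=a$. Let $\theta$ be the smallest number in $[1,\infty)$ such that $\{3\theta/(2n)\}^{\nu(\theta)}\le e^{-L}$, and set
\begin{equation}\label{eq:t}
t(n,a)=(2\theta-1)e^{1/L}.
\end{equation}
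If there is no such $\theta$, set $t(n,a)=\infty$.

It remains to divide $\alpha$ among detectors and times. Fix positive weights $\pi_c$, one for each contrast, whose sum is at most one, and let
\[
\pi_{c,h}=\frac{\pi_c}{3(1+|\log_2h-\ip{\log_2m}|)^2},\qquad \chi_n=\frac{\log2}{\log(n+1)}-\frac{\log2}{\log(n+2)} .
\]
Then $\sum_{c,h}\pi_{c,h}\le1$ and $\sum_{n\ge1}\chi_n=1$. The stopping time $\tau$ is the first $k>m$ at which, for some $(c,h)$ such that $h$ divides $k$ and $k\ge2p$,
\begin{equation}\label{eq:rule}
D_{c,h}(k)>t(n,a)\max_{1\le i\le n}D_{c,h}(k-ip),\qquad n=\ip{k/p}-1,\quad a=\alpha\,\pi_{c,h}\,\chi_n/q .
\end{equation}
Comparisons with $t(n,a)=\infty$ never produce an alarm. In words, each detector is compared with its largest value over the earlier disjoint windows. The rule is invariant under changes of location and scale. It involves no variance estimator and no simulated quantile.

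The next lemma, proven in Appendix~\ref{app:others}, collects what we need about~\eqref{eq:t}. Throughout,
\[
t_\Lambda=\max(1,2\Lambda-1).
\]

\begin{lem}\label{lem:t}
\begin{enumerate}[(i)]
\item If $t(n,a)<\infty$, then $n\ge4L$.
\item If $n\ge5(1+\Lambda)L$, then $t(n,a)\le4(1+\Lambda)L$.
\item If $n\to\infty$ and $\log(1/a)\sim\log n$, then $\limsup t(n,a)\le t_\Lambda$.
\end{enumerate}
\end{lem}

Since $a\ge e^{-L}$, part $(i)$ shows that only the finitely many detectors with $\pi_{c,h}\ge e^{-k/4}$ matter at time $k$.

\section{Finite-sample level of the procedure}\label{sec:level}

We say that a probability measure $P$ on $\R^N$ has \emph{defect at most $\Lambda$} if
\begin{equation}\label{eq:defect}
P(C)\ge P(A)^\lambda P(B)^{1-\lambda}\min\{P(A),P(B)\}^{\Lambda\lambda(1-\lambda)}
\end{equation}
whenever $\lambda\in(0,1]$ and $A,B,C$ are Borel sets of which the first two have positive measure and satisfy $\lambda A+(1-\lambda)B\subset C$. Defect zero means that $P$ is log-concave. By \cite{Bor75}, this holds if and only if $P$ has a log-concave density on an affine subspace.

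\begin{cond}\label{cond:H0}
The increments $(X_i-X_{i-1})_{i\ge2}$ form a stationary sequence whose finite-dimensional laws all have defect at most $\Lambda$.
\end{cond}

The following result, proven in Appendix~\ref{app:others}, shows how much this covers.

\begin{prop}\label{prop:class}
\begin{enumerate}[(i)]
\item Having defect at most $\Lambda$ is preserved by affine maps and weak limits.
\item Let $X_i=\mu+\sum_{j\in\Z}b_j\xi_{i-j}$, where $\sum_jb_j^2<\infty$ and the $\xi_i$ are independent and centered with a common density. If this density is log-concave, Condition~\ref{cond:H0} holds with $\Lambda=0$. If it equals $e^{-V_1-V_2}$, where $V_1,V_2\in C^2(\R)$, $V_1''\ge\rho>0$, $V_2$ is bounded and $V_1''+V_2''\ge-K$ with $K\ge0$, then Condition~\ref{cond:H0} holds with $\Lambda=4K\rho^{-1}\exp(\sup V_2-\inf V_2)$.
\end{enumerate}
\end{prop}

The point of $(ii)$ is that $\Lambda$ does not depend on the coefficients. ARMA and fractional ARIMA series with normal, Laplace, logistic or uniform innovations all have $\Lambda=0$, however close they are to a unit root. So do their partial sums, and so does every stationary Gaussian sequence, ergodic or not. Positive values of $\Lambda$ allow innovations with several modes.

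Our main tool is the following inequality, proven in Appendix~\ref{app:H0}.

\begin{thm}\label{thm:record}
Let $Y_0,\dots,Y_n$ be consecutive terms of a stationary sequence of random vectors, and assume that their joint law has defect at most $\Lambda$. For a seminorm $\|\cdot\|$, let $Z_i=\|Y_i\|$ and $M=\max(Z_1,\dots,Z_n)$. Let $\theta\ge1$.
\begin{enumerate}[(i)]
\item For every $s>0$,
\[
\Pr\{M\le s,\ Z_0>(2\theta-1)s\}\le\Big(\frac{3\theta}{2n}\Big)^{\nu(\theta)} .
\]
\item If $L\ge2$ and $\{3\theta/(2n)\}^{\nu(\theta)}\le e^{-L}$, then, for every $\epsilon\in(0,1]$,
\[
\Pr\{Z_0>(2\theta-1)e^\epsilon M\}\le C_\Lambda\,\epsilon^{-1}Le^{-L}.
\]
\end{enumerate}
\end{thm}

\begin{remark}
Stationarity alone gives $\Pr(M\le s<Z_0)\le1/(n+1)$, by the argument behind the recurrence theorem of \cite{Kac47}. This bound is not summable in $n$, and so cannot calibrate an open-end procedure. Theorem~\ref{thm:record} raises the exponent above one as soon as $\theta>\max(1,\Lambda)$. Its proof combines Kac's argument with the set inclusion by which \cite{Bor74} bounded the tails of seminorms, applied inside the event that no record has yet occurred. The passage from $(i)$ to $(ii)$ adapts a small-ball argument of \cite{Lat99}.

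For $\Lambda=0$, the exponent $\nu(\theta)=\theta$ cannot be improved. Take $n\ge2$, $s=\frac12\log n$ and $Z_i=|E_i-s|$, with $E_i$ independent standard exponential variables. The probability in $(i)$ is then at least $(1-1/n)^nn^{-\theta}\ge n^{-\theta}/4$.
\end{remark}

\begin{thm}\label{thm:level}
Under Condition~\ref{cond:H0}, for every $m\ge1$ and $\alpha\in(0,1)$, the stopping time defined by~\eqref{eq:rule} satisfies $\Pr(\tau<\infty)\le\alpha$.
\end{thm}

The bound extends to mixtures of such laws. It also shows that $\Pr(\tau\le k^\star)\le\alpha$ whenever the data follow such a law up to time $k^\star$. The next result, also proven in Appendix~\ref{app:H0}, shows that ergodicity and light tails cannot replace Condition~\ref{cond:H0}. In it, $\Pr_{k,\delta}$ is the law of independent $N(0,1)$ variables to which $\delta$ is added after time $k$.

\begin{prop}\label{prop:impossible}
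Let $\tau'$ be a stopping time that satisfies~\eqref{eq:level} for every stationary ergodic sequence which is the sum of standard Gaussian white noise and an independent bounded sequence. Then, for all $\delta\in\R$ and $N\ge1$,
\[
\frac1N\sum_{k=1}^N\Pr_{k,\delta}(\tau'\le k+N)\le2\alpha .
\]
\end{prop}

\section{Optimality of the detection delay}\label{sec:delay}

From now on, $\Pr_\infty$ denotes the law of the data when no change occurs, and the observations follow this law up to time $k^\star$. Unless stated otherwise, limits are as $k^\star\to\infty$, with $\alpha$ and $\Lambda$ fixed and $m\le k^\star$ arbitrary. The results of this section are proven in Appendix~\ref{app:H1}.

We begin with a comparison that holds for any noise. A user who knew $\Pr_\infty$ could calibrate a detector exactly. Any threshold found in that way must lie above the detector's record with high probability, and so it is matched by~\eqref{eq:rule} up to the factor $t(n,a)$.

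\begin{prop}\label{prop:oracle}
Fix $(c,h)$ and a multiple $k\ge2p$ of $h$ with $k^\star<k\le k^\star+p$. Let $n$ and $a$ be as in~\eqref{eq:rule}, with $t(n,a)<\infty$. Let $w$ and $\beta$ be such that
\[
\Pr_\infty\{D_{c,h}(j)>w\text{ for some multiple $j$ of $h$ in }[p,k]\}\le\beta .
\]
Then $\Pr(\tau\le k)\ge\Pr\{D_{c,h}(k)>t(n,a)\,w\}-\beta$. Moreover, $\limsup t(n,a)\le t_\Lambda$ along any sequence for which $n\to\infty$ and $\log(q/\pi_{c,h})=o(\log n)$.
\end{prop}

We now compare $\tau$ with \emph{all} stopping times, including randomized ones and those that know the laws before and after the change. The lower bounds are averages over $k^\star\in[N,2N)$. They have to be, since a rule that stops at a fixed time is instantaneous for one value of $k^\star$. They follow from the classical change-of-measure argument; see \cite{Lai98}.

\begin{cond}\label{cond:linear}
Under $\Pr_\infty$, $X_i=\mu+\sum_{j\ge0}b_j\xi_{i-j}$, where $\sum_j|b_j|<\infty$ and $\sum_jb_j=1$. The $\xi_i$ are independent, identically distributed and centered, and $\Psi(\lambda)=\log\Ex e^{\lambda\xi_0}$ is finite on $\R$.
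\end{cond}

Fix $\delta>0$ such that $\pm\delta$ are interior to the convex hull of the support of $\xi_0$, and let
\[
I(x)=\sup_{\lambda\in\R}\{\lambda x-\Psi(\lambda)\},\qquad I_\delta=\min\{I(\delta),I(-\delta)\}.
\]
We say that a change \emph{has size} $\delta'$ if $\bar X_{k^\star+1:k^\star+d}-\mu\to\delta'$ in probability for every integer sequence $d\to\infty$. Nothing else is assumed about the observations after $k^\star$.

\begin{thm}\label{thm:linear}
Assume Condition~\ref{cond:linear} and let $\eta\in(0,1)$.
\begin{enumerate}[(i)]
\item For every change of size $\delta'$ with $|\delta'|\ge t_\Lambda\delta$,
\[
\Pr\{\tau\le k^\star+(1+\eta)I_\delta^{-1}\log k^\star\}\to1 .
\]
\item There is a change of size $\delta$ or $-\delta$, with law $\Pr_k$ when it occurs at time $k$, such that, for every stopping time $\tau'$, as $N\to\infty$,
\[
\frac1N\sum_{k=N}^{2N-1}\Pr_k\{k<\tau'\le k+(1-\eta)I_\delta^{-1}\log N\}\to0 .
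\]
\end{enumerate}
\end{thm}

For $\Lambda\le1$ we have $t_\Lambda=1$. The minimax delay over changes of size at least $\delta$ is then $(1+o(1))I_\delta^{-1}\log k^\star$, and $\tau$ attains it without knowing the coefficients, the innovation law or $\delta$. The record learns the large deviation rate of the noise, as in the law of large numbers of \cite{ER70}.

For Gaussian noise, we can also treat long memory and changes whose size depends on $k^\star$.

\begin{cond}\label{cond:gauss}
We have $X_i=\mu+\varepsilon_i+\delta\,\1(i>k^\star)$, where $(\varepsilon_i)_{i\in\Z}$ is a centered stationary Gaussian sequence for which
\[
J(d)=\sup_a\frac{(a_0+\dots+a_{d-1})^2}{\Var\big(\sum_{j\ge0}a_j\varepsilon_{-j}\big)}
\]
is finite for all $d\ge1$. The supremum is over finitely supported real sequences with nonzero numerator.
\end{cond}

The quantity $J(d)$ is the Fisher information about $\delta$ available $d$ steps after the change. It is finite unless the noise is perfectly predictable from its past. We write $\Pr_{k,\delta}$ for the law of the data when $k^\star=k$, and $\Phi$ for the standard normal distribution function. We shall also consider the usual semiparametric model
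\begin{equation}\label{eq:spec}
\Ex(\varepsilon_0\varepsilon_j)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\ii j\omega}\,|1-e^{\ii\omega}|^{-2\kappa}f_0(\omega)\,\dd\omega,\qquad|\kappa|<\tfrac12,
\end{equation}
where $f_0$ and $1/f_0$ are positive, bounded and continuous at zero. Let $\sigma^2=f_0(0)$, which is the long-run variance when $\kappa=0$.

\begin{thm}\label{thm:gauss}
Assume Condition~\ref{cond:gauss}, and let $d$ and $\delta$ depend on $k^\star$.
\begin{enumerate}[(i)]
\item Suppose either that $d$ is constant, or that~\eqref{eq:spec} holds, $d\to\infty$ and $\log(k^\star/d)/\log\log k^\star\to\infty$. If
\[
\liminf\frac{\delta^2J(d)}{\log(k^\star/d)}>2t_\Lambda^2,
\]
then $\Pr(\tau\le k^\star+d)\to1$.
\item For every stopping time $\tau'$, every $\delta\in\R$ and all integers $1\le d<N$,
\[
\frac1N\sum_{k=N}^{2N-1}\Pr_{k,\delta}(k<\tau'\le k+d)\le\Phi\big\{|\delta|\sqrt{J(d)}+\Phi^{-1}(d/N)\big\}.
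\]
The right-hand side tends to zero if $N/d\to\infty$ and $\limsup\delta^2J(d)/\log(N/d)<2$.
\end{enumerate}
\end{thm}

For $\Lambda\le1$, the two parts meet at $\delta^2J(d)=2\log(k^\star/d)$. Lemma~\ref{lem:J} below evaluates $J(d)$ under~\eqref{eq:spec}. For a fixed $\delta\ne0$, the optimal delay is therefore
\[
(1+o(1))\Big\{\frac{2\sigma^2(1-2\kappa)\Gamma(1-\kappa)^2}{\delta^2}\log k^\star\Big\}^{1/(1-2\kappa)},
\]
and $\tau$ attains it for all $\kappa$ and $f_0$ at once. For optimal detection in fully specified fractional models, under a different criterion, see \cite{CF13}.

The last result of this section concerns the smallest changes and needs only second moments.

\begin{prop}\label{prop:small}
Let $X_i=\mu+\varepsilon_i+\delta\,\1(i>k^\star)$, where the noise is centered and stationary with a bounded spectral density. If $k^\star\delta^2/\{\log\log(16k^\star/m)\}^4\to\infty$, then $\Pr(\tau<\infty)\to1$.
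\end{prop}

\cite{HK21} prove consistency under the assumption $m\delta^2\to\infty$. The condition above is equivalent to it when $k^\star/m$ is bounded, and weaker when $k^\star/m\to\infty$.

\section{Extensions to multivariate and heavy-tailed observations}\label{sec:ext}

Theorem~\ref{thm:record} holds for any seminorm in any dimension. Let the $X_i$ be random vectors forming a stationary sequence whose finite-dimensional laws have defect at most $\Lambda$. Replace the detectors~\eqref{eq:D} by any countable family of seminorms of the last $p=qh$ observations, with weights of sum at most one. Then Theorem~\ref{thm:level} and Proposition~\ref{prop:oracle} hold with the same proofs and the same multiplier $t(n,a)$, whatever the dimension. Examples are the largest absolute coordinate of a vector of contrasts, for sparse changes in the mean, and the operator norm of the centered data matrix of the window, for increases in covariance.

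Condition~\ref{cond:H0} excludes heavy-tailed and discrete observations. For these, the usual asymptotic guarantee can be kept by dropping the short windows. Fix $\zeta\in(0,1)$, and let $\tau_\zeta$ be defined as $\tau$, except that time $k$ uses only the detectors with $h\ge qk^\zeta$ and $\pi_{c,h}\ge1/k$. Since $\tau_\zeta\ge\tau$, Theorem~\ref{thm:level} still applies. The following result is proven in Appendix~\ref{app:others}.

\begin{prop}\label{prop:sip}
Assume that $\sum_{i\le k}(X_i-\mu)-\sigma W(k)=O(k^\gamma)$ almost surely, where $W$ is a standard Brownian motion, $\sigma>0$ and $0<\gamma<\zeta/2$. Then $\limsup_{m\to\infty}\Pr(\tau_\zeta<\infty)\le\alpha$. Furthermore, Proposition~\ref{prop:small} holds for $\tau_\zeta$.
\end{prop}

\section{Concluding remarks}

We have shown that the level of an open-end procedure can be guaranteed without any restriction on the autocorrelation, for non-Gaussian data, and at no first-order cost in delay when $\Lambda\le1$. The results have three limits. First, the multiplier converges slowly. For $\Lambda=0$ it is about $6.5$ at $n=10^4$ and $a=10^{-8}$, so the procedure as written is conservative at moderate sample sizes. We report no simulations and make no claim about its power there. Second, the user has to choose $\Lambda$, and we do not know whether the factor $2\Lambda-1$ is necessary when $\Lambda>1$. Third, for heavy-tailed or discrete series we obtain only the asymptotic statement of Proposition~\ref{prop:sip}.

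\appendix

\section{Proofs of the results under $H_0$}\label{app:H0}

We repeatedly use the following consequence of the triangle inequality. If $\theta\ge1$, $\lambda=1/\theta$, $\|x\|>(2\theta-1)s$ and $\|x'\|\le s$, then
\begin{equation}\label{eq:borell}
\|\lambda x+(1-\lambda)x'\|>\lambda(2\theta-1)s-(1-\lambda)s=s .
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:record}]
$(i)$ Let $g$ be the probability to be bounded and assume that $g>0$. Put $\lambda=1/\theta$ and $\beta=\lambda+\Lambda\lambda(1-\lambda)=1/\nu(\theta)$. We regard events as subsets of the space in which $(Y_0,\dots,Y_n)$ takes its values. For $0\le j\le n$, let
\[
H_j=\{Z_1\le s,\dots,Z_j\le s\},\qquad F_j=\Pr(H_j),
\]
with $F_0=1$. Each $H_j$ is convex and $F_j\ge g$.

Fix $j\le n-1$ and consider
\[
A=H_j\cap\{Z_0>(2\theta-1)s\},\qquad B=H_j\cap\{Z_0\le s\},\qquad C=H_j\cap\{Z_0>s\}.
\]
We have $\Pr(A)\ge g$. By stationarity, $\Pr(B)=F_{j+1}\ge g$, and hence $\Pr(C)=F_j-F_{j+1}$. The convexity of $H_j$ and~\eqref{eq:borell} give $\lambda A+(1-\lambda)B\subset C$. By~\eqref{eq:defect},
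\[
F_j\ge F_{j+1}+g^\beta F_{j+1}^{1-\lambda}=F_{j+1}(1+x),\qquad x=g^\beta F_{j+1}^{-\lambda}\le g^{\beta-\lambda}\le1 .
\]
For $x\in[0,1]$, we have $(1+x)^\lambda\ge1+\lambda\log(1+x)\ge1+\lambda x\log2$. Therefore
\[
F_j^\lambda\ge F_{j+1}^\lambda+\lambda g^\beta\log2 .
\]
Summing over $j=0,\dots,n-1$ gives $1\ge n\lambda g^\beta\log2$. The claim follows since $1/\log2<3/2$.

$(ii)$ Put $u=e^{-L}<1/4$ and $b=1+\Lambda$, and write $Z=Z_0$. From~\eqref{eq:defect}, if $\Pr(A)\ge z$ and $\Pr(B)\ge z$ for some $z>0$, then
\begin{equation}\label{eq:simple}
\Pr(C)\ge z^{b\lambda}\,\Pr(B).
\end{equation}
Choose quantiles $s,y\ge0$ with $\Pr(Z<s)\le u\le\Pr(Z\le s)$ and $\Pr(Z>y)\le u\le\Pr(Z\ge y)$. If $y=0$, the event in $(ii)$ has probability at most $u$ and we are done. Assume that $y>0$. We first show that
\begin{equation}\label{eq:range}
s>0\qquad\text{and}\qquad\log(y/s)\le3L\log(8b).
\end{equation}

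Let $z=\Pr\{Z>(4b-1)y\}\le u$. If $z>0$, apply~\eqref{eq:borell} and~\eqref{eq:simple} with $\theta=2b$ to the sets $\{Z>(4b-1)y\}$, $\{Z\le y\}$ and $\{Z>y\}$. This gives $u\ge z^{1/2}(1-u)$, so that $z\le u/2$. In all cases, the set $A=\{y\le Z\le(4b-1)y\}$ has probability at least $u/2\ge u^{3/2}$.

Next, let $r>0$ satisfy $s\le r\le y/(6bL)$. Take $B=\{Z\le r\}$ and $\lambda=2r/y\le1/(3bL)$. By the triangle inequality, $\lambda A+(1-\lambda)B\subset\{r<Z\le8br\}$. From~\eqref{eq:simple} with $z=u^{3/2}$,
\begin{equation}\label{eq:growth}
\Pr(Z\le8br)\ge(1+e^{-1/2})\Pr(Z\le r)\ge1.6\,\Pr(Z\le r).
\end{equation}
Now take any positive $r\ge s$, and let $N\ge0$ be the smallest integer with $(8b)^Nr>y/(6bL)$. Applying~\eqref{eq:growth} $N$ times gives $1\ge1.6^Nu$, so that $N\le2.13L$. Using $L\ge2$, $\log(8b)>2$ and $\log L\le L/e$,
\[
\log(y/r)\le2.13L\log(8b)+\log(6bL)\le3L\log(8b).
\]
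Letting $r$ decrease to $s$ proves~\eqref{eq:range}.

Finally, suppose that $Z_0>(2\theta-1)e^\epsilon M$. Then $Z_1<s$, or $Z_0>y$, or $s\le M<y$. Each of the first two events has probability at most $u$. In the third case, there is an integer $i$ with $1\le i\le1+3L\log(8b)/\epsilon$ such that $s_ie^{-\epsilon}\le M<s_i$, where $s_i=se^{i\epsilon}$. Then $M\le s_i$ and $Z_0>(2\theta-1)s_i$, which has probability at most $u$ by $(i)$. The total probability is at most
\[
u\{3+3L\log(8b)/\epsilon\}\le4\log(8b)\,\epsilon^{-1}Lu .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:level}]
Fix $(c,h)$ and $k$ as in~\eqref{eq:rule}, with $t(n,a)<\infty$. Let $Y_i$ be the linear form whose absolute value is $D_{c,h}(k-ip)$, for $0\le i\le n$. The entries of $c$ sum to zero, so $Y_i$ is a fixed linear function of the increments in its window. Hence $(Y_0,\dots,Y_n)$ is a stretch of a stationary sequence, read backwards in time. Its law has defect at most $\Lambda$ by Proposition~\ref{prop:class}~$(i)$. By Theorem~\ref{thm:record}~$(ii)$ with $\epsilon=1/L$, the event~\eqref{eq:rule} has probability at most $C_\Lambda L^2e^{-L}=a$. For given $(c,h)$ and $n$, exactly $q$ multiples $k$ of $h$ satisfy $\ip{k/p}-1=n$. Therefore
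\[
\Pr(\tau<\infty)\le\sum_{c,h}\sum_{n\ge1}\alpha\,\pi_{c,h}\,\chi_n\le\alpha .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:impossible}]
Consider the sequence that alternates $N$ values $0$ and $N$ values $\delta$, started at a uniformly distributed phase. Adding independent Gaussian white noise to it gives a stationary ergodic sequence. For each $k\in\{1,\dots,N\}$, one of the $2N$ phases starts with exactly $k$ zeros followed by $N$ values $\delta$. Given that phase, $X_1,\dots,X_{k+N}$ have the same law as under $\Pr_{k,\delta}$. Hence $\alpha\ge(2N)^{-1}\sum_{k\le N}\Pr_{k,\delta}(\tau'\le k+N)$.
\end{proof}

\section{Proofs of the results under alternatives}\label{app:H1}

\begin{proof}[\bf Proof of Proposition~\ref{prop:oracle}]
The windows in the maximum in~\eqref{eq:rule} end at times $k-ip\le k^\star$. This maximum thus has the same law as under $\Pr_\infty$, and it exceeds $w$ with probability at most $\beta$. If it does not exceed $w$ and $D_{c,h}(k)>t(n,a)w$, then $\tau\le k$. The last claim follows from Lemma~\ref{lem:t}~$(iii)$, since $\log(1/\chi_n)\sim\log n$.
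\end{proof}

Below, the contrast always ranges over a fixed finite set, and $h,m\le k^\star$. Hence
\begin{equation}\label{eq:cost}
\log(q/\pi_{c,h})=O(\log\log k^\star).
\end{equation}
For the lower bounds, we use that every stopping time $\tau'$ satisfies
\begin{equation}\label{eq:count}
\sum_{k}\Pr_\infty(k<\tau'\le k+d)\le d .
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:linear}]
$(i)$ For integers $\ell,r\ge1$, let
\[
Y(j)=\ell\,(\bar X_{j-\ell+1:j}-\bar X_{j-\ell-r\ell+1:j-\ell}).
\]
Under $\Pr_\infty$, $Y(j)=\sum_ia_i\xi_{j-i}$, where $a$ is the convolution of $(b_j)$ with the sequence $a^0$ that equals $1$ on $[0,\ell)$, $-1/r$ on $[\ell,\ell+r\ell)$ and $0$ elsewhere. We have $\sup_i|a_i|\le\sum_j|b_j|$ and
\begin{equation}\label{eq:l1}
\sum_i|a_i-a_i^0|\le\sum_j|b_j|\min(4j,4\ell)=o(\ell).
\end{equation}
Since $\Psi$ is locally Lipschitz, as $\ell\to\infty$,
\[
\ell^{-1}\log\Ex_\infty e^{\lambda Y(j)}=\ell^{-1}\sum_i\Psi(\lambda a_i)\to\Psi(\lambda)+r\Psi(-\lambda/r).
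\]
The last term tends to zero as $r\to\infty$, because $\Psi(0)=\Psi'(0)=0$. By Chernoff's bound and the continuity of $I$ at $\pm\delta$, we can thus fix $\delta_1\in(0,\delta)$, an integer $r$ and $I'>I_\delta/(1+\eta)$ such that
\[
\Pr_\infty\{|Y(j)|>\ell\delta_1\}\le e^{-\ell I'}\qquad\text{for all large }\ell .
\]
Fix also an integer $v_0$ with $(1-1/v_0)\delta>\delta_1$ and $(1-1/v_0)(1+\eta)I'>I_\delta$.

Let $d=\ip{(1+\eta)I_\delta^{-1}\log k^\star}$. Let $h$ be the power of two with $v_0\le d/h<2v_0$, and put $v=\ip{d/h}$ and $\ell=vh\ge(1-1/v_0)d$. Let $c$ consist of $v$ entries $r$ followed by $vr$ entries $-1$, so that $D_{c,h}=r|Y|$. We apply Proposition~\ref{prop:oracle} at time $k=h\ip{k^\star/h}+\ell\in(k^\star,k^\star+d]$, with $w=r\ell\delta_1$ and $\beta=ke^{-\ell I'}\to0$. Here $\log n\sim\log k^\star$, so $\limsup t(n,a)\le t_\Lambda$ by~\eqref{eq:cost}.

The $k-k^\star\ge(1-1/v_0)\ell$ observations after the change all lie among the $\ell$ most recent ones. After centering at $\mu$, the observations before the change contribute $O_\Pr(\sqrt\ell)$ to $Y(k)$, since their autocovariances are summable. Hence
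\[
D_{c,h}(k)/(r\ell)\ge(1-1/v_0)|\delta'|-o_\Pr(1).
\]
As $(1-1/v_0)|\delta'|>t_\Lambda\delta_1$, we obtain $\Pr\{D_{c,h}(k)>t(n,a)w\}\to1$.

$(ii)$ Let $x\in\{\delta,-\delta\}$ satisfy $I(x)=I_\delta$. Let $G$ be the exponential tilt of the law of $\xi_0$ that has mean $x$. Its Kullback--Leibler divergence from that law is $I_\delta$. Under $\Pr_k$, let the innovations $\xi_i$, $i>k$, have law $G$. By the law of large numbers and the argument of~\eqref{eq:l1}, this change has size $x$.

Let $d=\ip{(1-\eta)I_\delta^{-1}\log N}$, and let $S$ be the log-likelihood ratio of $\xi_{k+1},\dots,\xi_{k+d}$. The event $E_k=\{k<\tau'\le k+d\}$ depends only on the innovations up to time $k+d$ and on any independent randomization. Therefore
\[
\Pr_k(E_k)\le e^{(1+\eta)I_\delta d}\,\Pr_\infty(E_k)+\Pr_k\{S>(1+\eta)I_\delta d\}.
\]
The last term does not depend on $k$, and it tends to zero by the law of large numbers. By~\eqref{eq:count}, the average of the first term over $k\in[N,2N)$ is at most $dN^{-\eta^2}\to0$.
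\end{proof}

The following lemma is used in the proof of Theorem~\ref{thm:gauss}.

\begin{lem}\label{lem:J}
\begin{enumerate}[(i)]
\item The supremum defining $J(d)$ is unchanged if it is restricted to integer sequences that sum to zero.
\item Under~\eqref{eq:spec}, $J(d)\sim c_\kappa d^{1-2\kappa}$ as $d\to\infty$, where $c_\kappa^{-1}=\sigma^2(1-2\kappa)\Gamma(1-\kappa)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We identify a sequence $a$ with the polynomial $A(z)=\sum_ja_jz^j$. The variance in the definition of $J(d)$ is the integral of $|A|^2$ against the spectral measure on the unit circle.

$(i)$ Multiply $A$ by $1-N^{-1}(z^{d+1}+\dots+z^{d+N})$. The product vanishes at $z=1$ and has the same first $d$ coefficients as $A$. As $N\to\infty$, the factor converges boundedly to $\1(z\ne1)$ on the circle, so the variance converges to a limit no larger than the original variance. Zero-sum sequences thus suffice. They can be approximated by rational ones, and the ratio is scale invariant.

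$(ii)$ Let $\langle\cdot,\cdot\rangle$ be the inner product on the circle with respect to $\dd\omega/(2\pi)$. Write $(1-z)^{\kappa-1}=\sum_j\psi_jz^j$, so that $\psi_j\sim j^{-\kappa}/\Gamma(1-\kappa)$. Let $U(z)=\sum_{j<d}\psi_{d-1-j}z^j$. Then
\[
\langle U,U\rangle=\sum_{j<d}\psi_j^2\sim\sigma^2c_\kappa d^{1-2\kappa}.
\]
The differences $\psi_j-\psi_{j-1}$ are the coefficients of $(1-z)^\kappa$, and they are square summable since $\kappa>-1/2$. So $(1-z)U$ has squared norm $O(1+d^{-2\kappa})=o(\langle U,U\rangle)$. This means that the probability density $|U|^2/\langle U,U\rangle$ concentrates at $\omega=0$, whence
\begin{equation}\label{eq:conc}
\langle f_0U,U\rangle\sim\sigma^2\langle U,U\rangle,\qquad\langle U/f_0,U\rangle\sim\sigma^{-2}\langle U,U\rangle .
\end{equation}
For a polynomial $A$, let $B=(1-z)^{-\kappa}A$, a power series with square summable coefficients. The variance equals $\langle f_0B,B\rangle$. The sum $a_0+\dots+a_{d-1}$ is the coefficient of $z^{d-1}$ in $A/(1-z)=B(1-z)^{\kappa-1}$, and so it equals $\langle B,U\rangle$. The Cauchy--Schwarz inequality gives $J(d)\le\langle U/f_0,U\rangle$.

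Conversely, for $r<1$, the function $A_r=(1-z)(1-rz)^{\kappa-1}U$ is a uniform limit of real polynomials on the circle. As $r\uparrow1$, the function $(1-z)^{-\kappa}A_r=\{(1-z)/(1-rz)\}^{1-\kappa}U$ converges boundedly and almost everywhere to $U$. Hence $B$ can be taken arbitrarily close to $U$ in $L^2$, and $J(d)\ge\langle U,U\rangle^2/\langle f_0U,U\rangle$. We conclude by~\eqref{eq:conc}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:gauss}]
$(i)$ Fix $\eta\in(0,1)$. We shall find a detector, with its contrast in a fixed finite set and $p\asymp d$, and a multiple $k$ of its block length with $k^\star<k\le k^\star+\min(d,p)$. They will be such that the mean $\mu_D$ and the standard deviation $\sigma_D$ of the underlying linear form at time $k$ satisfy
\begin{equation}\label{eq:snr}
\mu_D^2/\sigma_D^2\ge\{(1-\eta)^3-o(1)\}\,\delta^2J(d).
\end{equation}
This is enough. Indeed, $n\asymp k^\star/d$, so $\limsup t(n,a)\le t_\Lambda$ by~\eqref{eq:cost}. In Proposition~\ref{prop:oracle} we can take $w=\sigma_D\sqrt{2\log n}$ and $\beta=2q(n+2)\Phi(-\sqrt{2\log n})\to0$. If $\eta$ is small enough,~\eqref{eq:snr} gives $\{|\mu_D|-t(n,a)w\}/\sigma_D\to\infty$, and the claim follows.

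If $d$ is constant, Lemma~\ref{lem:J}~$(i)$ provides a contrast that satisfies~\eqref{eq:snr} with $h=1$ and $k=k^\star+d$. Its length exceeds $d$, since its first $d$ entries do not sum to zero.

Assume now that~\eqref{eq:spec} holds and that $d\to\infty$. The block sums $h^{-1/2-\kappa}\sum_{i=(u-1)h+1}^{uh}\varepsilon_i$, $u\in\Z$, have covariance at lag $u$ equal to
\[
\frac1{2\pi}\int_{-\pi h}^{\pi h}\frac{|1-e^{\ii\omega}|^2\,f_0(\omega/h)}{(h|1-e^{\ii\omega/h}|)^{2+2\kappa}}\,e^{\ii u\omega}\,\dd\omega
\ \longrightarrow\ \frac{\sigma^2}{2\pi}\int_\R\frac{|1-e^{\ii\omega}|^2}{|\omega|^{2+2\kappa}}\,e^{\ii u\omega}\,\dd\omega
\]
as $h\to\infty$. This follows by dominated convergence, since $h|1-e^{\ii\omega/h}|\ge2|\omega|/\pi$ on the range of integration. The limit is the covariance of a stationary sequence $(G_u)$ of the form~\eqref{eq:spec}, with $f_0(\omega)$ replaced by
\[
\sigma^2|1-e^{\ii\omega}|^{2+2\kappa}\sum_{j\in\Z}|\omega+2\pi j|^{-2-2\kappa}.
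\]
This function is continuous and positive on $[-\pi,\pi]$ and equals $\sigma^2$ at zero. By Lemma~\ref{lem:J} applied to $(G_u)$, there is an integer $v_0$ such that, for each integer $v\in[v_0,2v_0)$, some contrast $c$ satisfies
\[
(c_1+\dots+c_v)^2>(1-\eta)\,c_\kappa(v+1)^{1-2\kappa}\,\Var\Big(\sum_uc_uG_{-u}\Big).
\]
Fix these finitely many contrasts, and a power of two $r$ such that all their entries are at most $\eta r$ in absolute value.

Let $h$ be the power of two with $v_0\le d/h<2v_0$, let $v=\ip{d/h}$, and let $c$ be the corresponding contrast. Its length exceeds $v$. Let $c'$ be obtained by repeating each entry of $c$ $r$ times, and let $h'=h/r$. Then $D_{c',h'}=D_{c,h}$, but $D_{c',h'}$ is examined at all multiples of $h'$. Let $k$ be the largest such multiple not exceeding $k^\star+vh$. Since $|c_1+\dots+c_v|\ge1$,
\[
|\mu_D|\ge|\delta|\,\big(h|c_1+\dots+c_v|-h'|c_v|\big)\ge(1-\eta)\,|\delta|\,h\,|c_1+\dots+c_v| .
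\]
Moreover, $\sigma_D^2\sim h^{1+2\kappa}\Var(\sum_uc_uG_{-u})$. As $(v+1)h>d$, Lemma~\ref{lem:J}~$(ii)$ yields~\eqref{eq:snr}.

$(ii)$ The laws of $X_1,\dots,X_{k+d}$ under $\Pr_\infty$ and $\Pr_{k,\delta}$ are Gaussian with the same covariance. By the definition of $J(d)$, the Mahalanobis distance between their means is at most $|\delta|\sqrt{J(d)}$. For $E_k=\{k<\tau'\le k+d\}$, the Neyman--Pearson lemma gives
\[
\Pr_{k,\delta}(E_k)\le\Phi\big[|\delta|\sqrt{J(d)}+\Phi^{-1}\{\Pr_\infty(E_k)\}\big].
\]
The right-hand side is a concave increasing function of $\Pr_\infty(E_k)$. Jensen's inequality and~\eqref{eq:count} give the bound. The last claim follows from $\Phi^{-1}(d/N)\sim-\sqrt{2\log(N/d)}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:small}]
Let $\ell=\log\log(16k^\star/m)>1$, and let $A$ be a large constant. Take $c=(1,1,-1,-1)$, the power of two $h$ with $A\ell\le k^\star/h<2A\ell$, and $k=h\ip{k^\star/h}+2h$. Then
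\[
A\ell/4-2\le n\le A\ell/2,\qquad|\log_2(h/m)|\le\log_2(k^\star/m)+\log_2(2A\ell).
\]
Hence $L\le C(\ell+\log A)$ for a constant $C$ that does not depend on $A$. We can thus fix $A$ such that $n\ge5(1+\Lambda)L$, and Lemma~\ref{lem:t}~$(ii)$ gives $t(n,a)=O(\ell)$.

The linear form underlying $D_{c,h}$ has variance $O(h)$ on every window. It is centered on the $n$ earlier windows, so the maximum in~\eqref{eq:rule} is $O_\Pr(\sqrt{nh})$. The right-hand side of~\eqref{eq:rule} is therefore $O_\Pr(\ell^{3/2}\sqrt h)$. Since $h<k-k^\star\le2h$, the left-hand side is at least $h|\delta|-O_\Pr(\sqrt h)$. Finally, $h\delta^2/\ell^3\asymp k^\star\delta^2/\ell^4\to\infty$.
\end{proof}

\section{Proofs of Lemma~\ref{lem:t} and of Propositions~\ref{prop:class} and~\ref{prop:sip}}\label{app:others}

\begin{proof}[\bf Proof of Lemma~\ref{lem:t}]
Note that $\theta/(1+\Lambda)\le\nu(\theta)\le\theta$.

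$(i)$ If $\{3\theta/(2n)\}^{\nu(\theta)}\le e^{-L}$, then $L\le\theta\log\{2n/(3\theta)\}\le2n/(3e)\le n/4$.

$(ii)$ For $\theta=(1+\Lambda)L$, we have $\nu(\theta)\ge L$ and $3\theta/(2n)\le1/e$. So this $\theta$ satisfies the inequality that defines~\eqref{eq:t}, and $t(n,a)\le2(1+\Lambda)Le^{1/2}$.

$(iii)$ Here $L\sim\log n$. Every fixed $\theta>\max(1,\Lambda)$ has $\nu(\theta)>1$, and so it satisfies the same inequality for large $n$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:class}]
$(i)$ The inclusion $\lambda A+(1-\lambda)B\subset C$ passes to preimages under an affine map, which gives the first claim. By inner regularity, it suffices to check~\eqref{eq:defect} for compact $A$ and $B$, with $C=\lambda A+(1-\lambda)B$. The inclusion also holds for the closed $\epsilon$-neighborhoods $A^\epsilon$, $B^\epsilon$ and $C^\epsilon$. If $P_j\to P$ weakly, then $\liminf P_j(A^\epsilon)\ge P(A)$, $\liminf P_j(B^\epsilon)\ge P(B)$ and $\limsup P_j(C^\epsilon)\le P(C^\epsilon)$. Apply~\eqref{eq:defect} to $P_j$, then let $j\to\infty$ and $\epsilon\downarrow0$.

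$(ii)$ Any finite vector of increments is an $L^2$ limit of linear images of finitely many innovations. By $(i)$, it suffices to bound the defect of the law $P$ of $(\xi_1,\dots,\xi_N)$, uniformly in $N$. In the log-concave case, $P$ is log-concave.

In the second case, let $H(\cdot)$ denote relative entropy with respect to $P$, let $W_2$ be the quadratic Wasserstein distance, and let $C_0=\rho^{-1}\exp(\sup V_2-\inf V_2)$. We use two known facts.

First, the law of $\xi_1$ satisfies the logarithmic Sobolev inequality $\mathrm{Ent}(f^2)\le2C_0\Ex|f'|^2$ \citep{BE85,HS87}. This inequality tensorizes, and by Theorem~1 of \cite{OV00} it implies $W_2(Q,P)^2\le2C_0H(Q)$ for all $Q$.

Second, $P$ has a density whose negative logarithm has Hessian at least $-K$ times the identity. Let $Q_0$ and $Q_1$ be compactly supported with finite entropy, let $(Y,Y')$ be an optimal coupling of them, and let $Q_\lambda$ be the law of $(1-\lambda)Y+\lambda Y'$. Displacement convexity \citep{McC97,OV00} states that
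\[
H(Q_\lambda)\le\lambda H(Q_1)+(1-\lambda)H(Q_0)+\tfrac12K\lambda(1-\lambda)W_2(Q_0,Q_1)^2 .
\]

For compact $A$ and $B$ of positive measure, take $Q_1=P(\cdot\mid A)$ and $Q_0=P(\cdot\mid B)$. Then $H(Q_1)=-\log P(A)$ and $H(Q_0)=-\log P(B)$. The law $Q_\lambda$ is carried by $C=\lambda A+(1-\lambda)B$, so $H(Q_\lambda)\ge-\log P(C)$. By the first fact and the triangle inequality, $W_2(Q_0,Q_1)^2\le8C_0\max\{H(Q_0),H(Q_1)\}$. This gives~\eqref{eq:defect} with $\Lambda=4KC_0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:sip}]
Fix $0<\rho<\zeta/2-\gamma$. With probability tending to one as $m\to\infty$,
\[
\max_{j\le k}\Big|\sum_{i\le j}(X_i-\mu)-\sigma W(j)\Big|\le\tfrac12\sigma k^{\zeta/2-\rho}\qquad\text{for all }k>m .
\]
Consider this event and a detector used at time $k$. Since $\|c\|_1\le\sqrt q\,\|c\|_2$ and $h\ge qk^\zeta$, each ratio $D_{c,h}(k-ip)/(\sigma\|c\|_2\sqrt h)$ is within $k^{-\rho}$ of $|N_i|$. Here $N_0,\dots,N_n$ are the independent standard normal variables obtained by applying the same linear form to the increments of $W$.

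Let $M=\max_{1\le i\le n}|N_i|$. An alarm from this comparison implies $|N_0|>t(n,a)(M-2k^{-\rho})$, and hence
\[
M<k^{-\rho/2}\qquad\text{or}\qquad|N_0|>t(n,a)(1-2k^{-\rho/2})M .
\]
By Lemma~\ref{lem:t}~$(i)$, the first event has probability at most $k^{-\rho n/2}\le k^{-2\rho L}=o(a)$. Since $\pi_{c,h}\ge1/k$, we have $L=O(\log k)$. Therefore $t(n,a)(1-2k^{-\rho/2})=(2\theta-1)e^\epsilon$ with $\epsilon=\{1-o(1)\}/L$. By Theorem~\ref{thm:record}~$(ii)$, the second event has probability at most $\{1+o(1)\}a$. These estimates are uniform over $k>m$ and over the detectors used. Summing them as in the proof of Theorem~\ref{thm:level} gives the first claim.

The detector in the proof of Proposition~\ref{prop:small} has $q=4$, $h\asymp k^\star/\ell$ and $1/\pi_{c,h}=O(\log^2k^\star)$. It is thus used by $\tau_\zeta$ when $k^\star$ is large, which gives the second claim.
\end{proof}

\begin{thebibliography}{99}\small

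\bibitem[Bakry and \'Emery(1985)]{BE85}
Bakry, D. and \'Emery, M. (1985). Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123. Springer.

\bibitem[Bastian and Kutta(2025)]{BK25}
Bastian, P. and Kutta, T. (2025). TWIN: Two window inspection for online change point detection. arXiv:2510.11348.

\bibitem[Berkes et~al.(2006)]{BHKS06}
Berkes, I., Horv\'ath, L., Kokoszka, P. and Shao, Q.-M. (2006). On discriminating between long-range dependence and changes in mean. \emph{Ann. Statist.} 34.

\bibitem[Bhattacharyya and Ramdas(2026)]{BR26}
Bhattacharyya, S. and Ramdas, A. (2026). Optimal distribution-free sequential change detection with conformal martingales. arXiv:2609.27179.

\bibitem[Boniece et~al.(2026)]{BHT26}
Boniece, B.~C., Horv\'ath, L. and Trapani, L. (2026). Online detection of distributional changes for time series in metric spaces. arXiv:2608.26422.

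\bibitem[Borell(1974)]{Bor74}
Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.} 12.

\bibitem[Borell(1975)]{Bor75}
Borell, C. (1975). Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6.

\bibitem[Chan et~al.(2021)]{CNY21}
Chan, N.~H., Ng, W.~L. and Yau, C.~Y. (2021). A self-normalized approach to sequential change-point detection for time series. \emph{Statist. Sinica} 31.

\bibitem[Chronopoulou and Fellouris(2013)]{CF13}
Chronopoulou, A. and Fellouris, G. (2013). Optimal sequential change detection for fractional diffusion-type processes. \emph{J. Appl. Probab.} 50.

\bibitem[Chu et~al.(1996)]{CSW96}
Chu, C.-S.~J., Stinchcombe, M. and White, H. (1996). Monitoring structural change. \emph{Econometrica} 64.

\bibitem[Erd\H{o}s and R\'enyi(1970)]{ER70}
Erd\H{o}s, P. and R\'enyi, A. (1970). On a new law of large numbers. \emph{J. Analyse Math.} 23.

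\bibitem[G\"osmann et~al.(2021)]{GKD21}
G\"osmann, J., Kley, T. and Dette, H. (2021). A new approach for open-end sequential change point monitoring. \emph{J. Time Series Anal.} 42.

\bibitem[Holley and Stroock(1987)]{HS87}
Holley, R. and Stroock, D. (1987). Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Statist. Phys.} 46.

\bibitem[Holmes and Kojadinovic(2021)]{HK21}
Holmes, M. and Kojadinovic, I. (2021). Open-end nonparametric sequential change-point detection based on the retrospective CUSUM statistic. \emph{Electron. J. Stat.} 15. arXiv:2007.08369.

\bibitem[Kac(1947)]{Kac47}
Kac, M. (1947). On the notion of recurrence in discrete stochastic processes. \emph{Bull. Amer. Math. Soc.} 53.

\bibitem[Kutta and D\"ornemann(2025)]{KD25}
Kutta, T. and D\"ornemann, N. (2025). Monitoring time series with short detection delay. \emph{Electron. J. Stat.} 19.

\bibitem[Lai(1998)]{Lai98}
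Lai, T.~L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. \emph{IEEE Trans. Inform. Theory} 44.

\bibitem[Lata{\l}a(1999)]{Lat99}
Lata{\l}a, R. (1999). On the equivalence between geometric and arithmetic means for log-concave measures. In \emph{Convex Geometric Analysis}, MSRI Publ. 34. Cambridge University Press.

\bibitem[McCann(1997)]{McC97}
McCann, R.~J. (1997). A convexity principle for interacting gases. \emph{Adv. Math.} 128.

\bibitem[Otto and Villani(2000)]{OV00}
Otto, F. and Villani, C. (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173.

\bibitem[P\"otscher and Preinerstorfer(2018)]{PP18}
P\"otscher, B.~M. and Preinerstorfer, D. (2018). Controlling the size of autocorrelation robust tests. \emph{J. Econometrics} 207.

\bibitem[Preinerstorfer and P\"otscher(2016)]{PP16}
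Preinerstorfer, D. and P\"otscher, B.~M. (2016). On size and power of heteroskedasticity and autocorrelation robust tests. \emph{Econometric Theory} 32.

\bibitem[Saha and Ramdas(2026)]{SR26}
Saha, A. and Ramdas, A. (2026). Non-partitioned e-detectors for nonparametric sequential change detection. arXiv:2607.28322.

\bibitem[Yu et~al.(2023)]{YMWR23}
Yu, Y., Madrid Padilla, O.~H., Wang, D. and Rinaldo, A. (2023). A note on online change point detection. \emph{Sequential Anal.} 42.

\end{thebibliography}

\end{document}
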